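# An analytic upper limit on the second scalar mass from dark matter and electroweak baryogenesis in the extended scalar singlet model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an upper limit on the second scalar mass $m_H$ in the extended scalar singlet model with fermionic dark matter (DM), without scanning its parameters. Working at leading order, we show that a heavy scalar can give a first-order electroweak phase transition that completes only if it mixes appreciably with the Higgs boson. We then use a spectral sum rule, valid on and off resonance, to show that the relic density and the LZ limit forbid such mixing. For $|\lambda_{\Phi S}|\le4\pi$ and $\lambda_S\le10$, the result is $m_H<2$ TeV, compared with about 5 TeV from the earlier global fit. It strengthens to 0.8 TeV for couplings of order one. No restriction is placed on the dimensionful parameters of the potential. With the fermion decoupled, we also obtain a closed-form mass bound whose overall coefficient is optimal.

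## 1 Introduction

A first-order electroweak phase transition (EWPT) would supply the departure from equilibrium needed for electroweak baryogenesis (EWBG), and could leave a gravitational wave (GW) signal. It requires physics beyond the Standard Model (SM), as does dark matter (DM). For collider searches, it is therefore important to know how heavy the new particles can be.

A real scalar singlet coupled to a Dirac fermion addresses both problems. The model was proposed in Refs. [1], and its phase transition was examined in Refs. [2]. Beniwal, Lewicki, White and Williams [3] later fitted its seven parameters and found $m_H\lesssim5$ TeV. Their limit depends on the scan ranges, and bubble nucleation was checked only after the fit. A recent analysis with updated data [4] considers $m_H\le350$ GeV.

The scalar sector has also been studied on its own. Its tree-level barriers were classified in Ref. [5]. The heavy singlet case was solved in Ref. [6] for vanishing singlet self-couplings. Ref. [7] observed a band of degenerate minima that appears to extend to arbitrarily large masses, and numerical work has shown that nucleation is an important further constraint [8]. The widely used estimate $m_H\lesssim700$ GeV comes from Ref. [9], where it is presented as a generic expectation that may have exceptions. We know of no derived bound that covers the general potential and includes nucleation.

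Here we obtain such a bound by combining three ingredients: convexity of the potential near the vacuum, a lower bound on the tunnelling action from distant minima, and a sum rule for DM annihilation. The second extends an inequality of Brown [10] to two fields and finite temperature. The third applies the Källén–Lehmann representation to the standard treatment of resonant freeze-out [11].

Section 2 fixes the notation, and section 3 states the constraints and approximations. Section 4 contains the results and section 5 our conclusions. The derivations are collected in appendices A–D.

## 2 Singlet fermion dark matter model

We write the singlet as $S=s_0+s$, where $s_0$ is its present vacuum value. The fermion $\psi$ then has the field-dependent mass $m_\psi+g_Ss$. With $v=246.22$ GeV and $t=v^2-2\Phi^\dagger\Phi\le v^2$, the general renormalisable potential is

$$V_{\rm tree}=\frac\lambda4t^2-\frac t2\Big(as+\frac b2s^2\Big)+\frac{M^2}2s^2+\frac\kappa3s^3+\frac{\lambda_S}4s^4 .\tag{2.1}$$

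In the notation of Ref. [3], $\lambda=\lambda_\Phi$, $b=\lambda_{\Phi S}$, $a=\mu_{\Phi S}+bs_0$ and $\kappa=3\lambda_Ss_0-\mu_3$. We take $\lambda,\lambda_S>0$ and choose the sign of $s$ so that $a\ge0$.

Let $s_\alpha$ and $c_\alpha$ be the sine and cosine of the mixing angle. The masses $m_h=125.13$ GeV and $m_H>m_h$ satisfy

$$2\lambda v^2=m_h^2c_\alpha^2+m_H^2s_\alpha^2,\qquad M^2=m_h^2s_\alpha^2+m_H^2c_\alpha^2,\qquad av=(m_H^2-m_h^2)|s_\alpha c_\alpha| .$$

It is useful to define $\vartheta=av/M^2$, which is close to $|\alpha|$ for small mixing, together with

$$r=\frac{a^2}{2\lambda M^2},\qquad \lambda_0=\lambda(1-r)=\frac{m_h^2m_H^2}{2v^2M^2}>0.129,\qquad \mu^2=M^2(1-r)=\frac{m_h^2m_H^2}{2\lambda v^2}.\tag{2.2}$$

These obey

$$\frac1{\mu^2}=\frac{s_\alpha^2}{m_h^2}+\frac{c_\alpha^2}{m_H^2}=\frac1{M^2}+\frac{\vartheta^2}{2\lambda_0v^2}.\tag{2.3}$$

As in Ref. [3], the present vacuum must be the global minimum, so $V_{\rm tree}\ge0$. On the line $t=0$, this gives

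$$|\kappa|\le\bar\kappa\equiv3\ell M,\qquad \ell\equiv\sqrt{\lambda_S/2}.\tag{2.4}$$

## 3 Constraints

We consider

$$30\ {\rm GeV}\le m_\psi\le10\ {\rm TeV},\qquad g_S^2\le4\pi,\qquad |s_\alpha|\le0.25 .\tag{3.1}$$

The first two ranges contain those allowed by the fit of Ref. [3]. The third follows from the Higgs signal strengths [4].

### 3.1 Thermal relic density

The yield $Y$ of $\psi$ particles starts in equilibrium and follows the standard equation [11]

$$\frac{dY}{dx}=-\sqrt{\frac{\pi g_*}{45}}\,\frac{M_{\rm Pl}m_\psi}{x^2}\langle\sigma v\rangle\,(Y^2-Y_{\rm eq}^2),\qquad x=\frac{m_\psi}T .\tag{3.2}$$

We use zero-temperature cross-sections at leading order, and at most 108 effective degrees of freedom. For $\Omega_{\rm DM}h^2=0.12$, the fraction of DM in $\psi$ and $\bar\psi$ is $f_{\rm rel}=m_\psi Y_\infty/(2.19\times10^{-10}\,{\rm GeV})$. We require $f_{\rm rel}\le1$, which covers both scenarios of Ref. [3].

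### 3.2 Direct detection

With $m_N=0.939$ GeV and $f_N=0.3$, the spin-independent cross-section of Ref. [3] is

$$\sigma_{\rm SI}=5.835\times10^{-43}\,{\rm cm}^2\,\Big(\frac{m_\psi}{m_\psi+m_N}\Big)^2g_S^2\Theta^2,\qquad \Theta\equiv|s_\alpha c_\alpha|\Big(1-\frac{m_h^2}{m_H^2}\Big).\tag{3.3}$$

The 90% C.L. limit from LZ [12] is $2.2\times10^{-48}\,{\rm cm}^2$ at 40 GeV, and approaches $3\times10^{-47}\,{\rm cm}^2\,(m_\psi/{\rm TeV})$ at large mass [13]. We impose the slightly weaker envelope

$$f_{\rm rel}\,\sigma_{\rm SI}\le3.4\times10^{-47}\,{\rm cm}^2\times\max(m_\psi/{\rm TeV},\,0.2).\tag{3.4}$$

### 3.3 Electroweak baryogenesis (EWBG)

For a Higgs background $\phi$, we use the gauge-independent leading-order potential

$$V=V_{\rm tree}(t,s)+\frac12cT^2(v^2-t)+V_\psi(s,T),\qquad t=v^2-\phi^2-\xi T^2 .\tag{3.5}$$

The SM fields enter at order $T^2$. They give $c\simeq0.35$ and $\xi=1/3$, where $\xi T^2$ is the thermal fluctuation of $2\Phi^\dagger\Phi$. We allow any $c\ge1/3$ and $0\le\xi\le1$. The fermion term $V_\psi\ge0$ is kept without a high-temperature expansion (see appendix A). The heavy scalar is Boltzmann suppressed, and its thermal loop is omitted, as in Ref. [6].

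Let $B$ be the phase that evolves continuously into the present vacuum. Following the transition pattern of Ref. [3], we call a transition *viable* if two conditions hold.

1. The phase $B$ has $\phi\neq0$ up to a temperature $T_c$, where it is degenerate with a phase $A$ that has $\phi=0$.
2. At some $T\le T_c$, an $O(3)$ or $O(4)$ bounce from $A$ into $B$ has $S_3/T\le200$ or $S_4\le200$.

A bounce leads into $B$ if its centre lies in the same connected component of $\{V<V(A)\}$ as $B$. These conditions are generous. Nucleation at the weak scale needs an exponent of about 140, and we impose no lower limit on $v_c/T_c$.

## 4 Results

### 4.1 EWBG only

We begin with a criterion that excludes a viable transition. Choose a field distance $L\ge0$ and a temperature $0<T_*<v$, and define

$$F=0.183\,|g_S|T_*^3,\qquad \delta=0.074\,g_S^2T_*^2,\qquad \epsilon=\frac14cT_*^2v^2+\frac{7\pi^2}{180}T_*^4 .$$

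Here $F$ and $\delta$ bound the force and the negative curvature due to the fermion, and $\epsilon$ will bound the available free energy. The second term in $\epsilon$ is omitted if $g_S=0$. We also set

$$R=F+\tfrac12|b|v^2L+\bar\kappa L^2,\qquad N=M^2-\tfrac12|b|v^2-2\bar\kappa L,$$

$$\nu^2=\min(N,\mu^2),\qquad q=\sqrt{\lambda_S\epsilon}.$$

**Proposition 1.** *Suppose that*

$$(\tfrac12av^2+R)/M^2\le L,\tag{C1}$$

$$2\lambda(N-\delta)>(a+|b|L)^2,\tag{C2}$$

$$cT_*^2>\lambda_0v^2+\frac a{M^2}(R+\lambda_SL^3)+\tfrac12|b|L^2,\tag{C3}$$

$$\nu^2>4q,\qquad N\nu>6qM.\tag{C4}$$

*If condition 1 of section 3.3 holds, then $T_c<T_*$, and every bounce from $A$ into $B$ at $T\le T_c$ obeys*

$$S_3\ge\frac{16\pi\Sigma^3}{3\epsilon^2},\qquad S_4\ge\frac{27\pi^2\Sigma^4}{2\epsilon^3},\qquad \Sigma=\frac{(\nu^2-4q)\sqrt{\nu^2+4q}}{3\lambda_S}.\tag{4.1}$$

The proof is in appendix B. When the fermion is decoupled, the conditions reduce to a single inequality (see appendix C).

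**Theorem 2.** *Let $g_S=0$, $\lambda_S\le10$, $|s_\alpha|\le0.25$ and $m_H\ge1.2$ TeV. A viable transition requires*

$$m_H\le\frac{v^2}{m_h}\sqrt{3\lambda_\Phi\Big(|\lambda_{\Phi S}|+2\sqrt{\lambda_\Phi\lambda_S}\Big)} .\tag{4.2}$$

For $\kappa=\lambda_S=0$ and large $m_H$, this reproduces the threshold found in Ref. [6]. Theorem 2 extends it to arbitrary cubic couplings and to distant minima.

The same special case, with $b>0$, shows that the factor 3 is optimal. Put $z=|b|v^2/2M^2$ and $\tau=t/v^2$. Eliminating $s$ gives

$$V_{\rm tree}=\frac{\lambda v^4}4\,\omega(\tau),\qquad \omega=\tau^2\Big(1-\frac r{1-z\tau}\Big),\qquad \omega''=2-\frac{2r}{(1-z\tau)^3}.$$

For $\xi=0$, the transition is first order as soon as $r>(1-z)^3$. Just above this threshold $\omega'(1)>0$, so the barrier disappears at a positive temperature and the transition completes. The squared ratio of the two sides of Eq. (4.2) then approaches $(1-r)/3z=1-z+z^2/3$, where $z\simeq\lambda_0/3\lambda$. This is already 0.98 for $\lambda=2$. These features persist for sufficiently small $\lambda_S>0$.

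The family also contains strong transitions above 2 TeV. Take $b=6$, $M=10v$ and $r=0.98^3$, which give $\lambda=2.29$, $|s_\alpha|=0.20$ and $m_H=2.5$ TeV. The broken phase has $\tau<2/3$ and $cT^2=\lambda v^2\omega'/2<0.046v^2$. Hence $v_c^2>v^2/3-\xi T_c^2>T_c^2$, and again $\omega'(1)>0$. Thus neither a 700 GeV nor a 2 TeV limit follows from the phase transition alone.

### 4.2 Dark matter only

Direct detection is hardest near $m_\psi\simeq m_{h,H}/2$, where a small $g_S$ suffices to deplete the relic density. However, the singlet propagator has a fixed total spectral weight, which limits the resonant enhancement for any width. In appendix D, we use this to obtain the following bound.

**Proposition 3.** *Let $m_H\ge0.8$ TeV. In the ranges (3.1), the constraints $f_{\rm rel}\le1$ and (3.4) imply*

$$\Theta^2\le c_\alpha^2\,\frac{13\ {\rm GeV}}{m_H}.\tag{4.3}$$

It follows that $s_\alpha^2<0.018$. Since $\Theta=\vartheta M^2/m_H^2$ and $c_\alpha^2\le M^2/m_H^2$, we obtain

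$$M>0.99\,m_H,\qquad \lambda_0<0.132,\qquad M\vartheta^2\le13.2\ {\rm GeV}.\tag{4.4}$$

### 4.3 Combined limit

**Theorem 4.** *In the ranges (3.1), suppose that $f_{\rm rel}\le1$, that Eq. (3.4) holds, and that the transition is viable. Then, for all values of $s_0$, $\mu_3$ and $\lambda_\Phi$,*

$$m_H<\begin{cases}2.0\ {\rm TeV}&\text{if }\ |\lambda_{\Phi S}|\le4\pi,\ \ \lambda_S\le10,\\ 1.2\ {\rm TeV}&\text{if }\ |\lambda_{\Phi S}|\le5,\ \ \lambda_S\le4,\\ 0.8\ {\rm TeV}&\text{if }\ |\lambda_{\Phi S}|\le2,\ \ \lambda_S\le1.\end{cases}\tag{4.5}$$

The first line uses the coupling ranges of Ref. [3].

*Proof.* Suppose that $m_H$ is at least the stated value. By Eq. (4.4), $M\ge M_1$, with $M_1$ given in table 1. Choose $cT_*^2=14000\ {\rm GeV}^2$. In powers of GeV, we then have

$$T_*\le205,\qquad F\le5.6\times10^6,\qquad\delta\le4\times10^4,\qquad\epsilon\le9\times10^8 .$$

Take $L=L_1\sqrt{M_1/M}$, with $L_1$ from the table. With $\Delta=1-(N-\delta)/M^2<1$, condition (C2) reads

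$$\lambda_0>\lambda_{\min}\equiv\frac1{1-\Delta}\Big[\frac{\vartheta^2M^2}{2v^2}\Delta+\frac{|b|\vartheta L}v+\frac{b^2L^2}{2M^2}\Big].$$

We use $\lambda_0<0.132$ in (C3), and $\mu^{-2}\le M^{-2}+\vartheta^2/m_h^2$ in (C4). Every condition then becomes harder to satisfy, and $\Sigma$ decreases, as $|b|$, $\lambda_S$, $\vartheta$, $F$, $\delta$ or $\epsilon$ grows. We may therefore set each to its upper limit.

With $\vartheta$ and $L$ both proportional to $M^{-1/2}$, no term in (C1) divided by $L$, in $\lambda_{\min}$, or in (C3) increases with $M$. Meanwhile $N/M$ and $\nu$ increase. It is thus enough to check $M=M_1$, which is done in table 1.

| Maximal $(\lvert b\rvert,\lambda_S)$ | $(4\pi,10)$ | $(5,4)$ | $(2,1)$ | Required |
|---|---|---|---|---|
| $M_1$ | 1980 | 1188 | 792 | |
| $L_1$ | 13.4 | 21 | 30.5 | |
| Left side of (C1) | 13.391 | 20.78 | 30.27 | $\le L_1$ |
| $\Delta$ | 0.199 | 0.286 | 0.324 | $<1$ |
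| $\lambda_{\min}$ | 0.128 | 0.121 | 0.093 | $\le0.129$ |
| Right side of (C3) | 13500 | 13900 | 13700 | $<14000$ |
| $4q/\nu^2$ | 0.26 | 0.35 | 0.32 | $<1$ |
| $6qM/(N\nu)$ | 0.30 | 0.49 | 0.51 | $<1$ |
| $\Sigma/10^7$ | 4.9 | 3.7 | 6.0 | |

**Table 1.** The conditions of Proposition 1 at $M=M_1$, in powers of GeV. Derived entries are rounded in the unfavourable direction.

In all three cases, Eq. (4.1) gives $S_3/T>5000$ and $S_4>10^5$. The transition is therefore not viable. ∎

## 5 Conclusions

We have derived the limit $m_H<2$ TeV for the extended scalar singlet model with thermal fermionic DM and a first-order EWPT. It holds over the coupling ranges for which the global fit of Ref. [3] gave about 5 TeV. It includes nucleation, covers both annihilation resonances, and cannot be evaded by tuned points that a scan might miss. For smaller quartic couplings it falls to 1.2 or 0.8 TeV. A GW signal from such a transition would therefore point to a scalar below these masses. Without DM, the closed-form bound (4.2) applies.

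The proofs apply to the approximations of section 3. Unlike Ref. [3], we omit zero-temperature loops and the bosonic thermal terms beyond order $T^2$. Barriers generated only by those effects are not covered, and corrections may be sizeable at the largest couplings. Part of the improvement comes from LZ superseding XENON1T, and the limits inherit its confidence level and halo assumptions. We have not shown that the values in Eq. (4.5) are attained, and we have not revised the limits on $m_\psi$ and $g_S$.

## A Fermion thermal potential

Let $y=(m_\psi+g_Ss)/T$, $E=\sqrt{k^2+y^2}$ and $n_F=(e^E+1)^{-1}$. Up to a field-independent term,

$$V_\psi=\frac{2T^4}{\pi^2}\int_0^\infty dk\,k^2\ln\frac{1+e^{-k}}{1+e^{-E}}\ge0 .$$

Its temperature derivative is the entropy density of a massless Dirac gas minus that of the massive gas. Hence

$$0\le\partial_TV_\psi\le\frac{7\pi^2}{45}T^3.\tag{A.1}$$

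Using $k|y|\le E^2/2$, we find

$$|\partial_sV_\psi|=\frac{2|g_S|T^3}{\pi^2}\int_{|y|}^\infty dE\,k|y|\,n_F\le\frac{3\zeta(3)}{2\pi^2}|g_S|T^3\le0.183\,|g_S|T^3.\tag{A.2}$$

In the second derivative, only $k<|y|$ contributes negatively, and there $n_F/E\le e^{-|y|}/|y|$. Thus

$$\partial_s^2V_\psi=\frac{2g_S^2T^2}{\pi^2}\int_0^\infty dk\,\frac{k^2-y^2}E\,n_F\ge-\frac{4g_S^2T^2}{3\pi^2}y^2e^{-|y|}\ge-0.074\,g_S^2T^2.\tag{A.3}$$

For $g_S=0$, $V_\psi$ is field independent and we drop it.

## B Phases and tunnelling

Here we prove Proposition 1. We take $T\le T_*$ and put $\theta=T^2/T_*^2$. Subscripts on $V$ denote derivatives in the variables $(t,s)$.

**The broken phase.** Consider the rectangle $Q$ given by $0\le t\le v^2-\xi T^2$ and $|s|\le L$. On it,

$$V_{tt}=\lambda/2,\qquad |V_{ts}|\le(a+|b|L)/2,\qquad V_{ss}\ge N-\delta .$$

By (C2), $V$ is strictly convex on a neighbourhood of $Q$. It has a unique minimiser on $Q$, which is continuous in $T$. Next,

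$$V_s=(M^2-\tfrac12bt)s+\kappa s^2+\lambda_Ss^3-\tfrac12at+\partial_sV_\psi .\tag{B.1}$$

For $0\le t\le v^2$ and $|s|=L+d$ with $d\ge0$, condition (C1) gives

$${\rm sgn}(s)\,V_s\ge d\,(N-\bar\kappa d).\tag{B.2}$$

The case $d=0$ shows that the minimiser has $V_s=0$.

Now take a point of $Q$ with $V_s=0$ and $t\le\theta v^2$. Eq. (B.1) gives

$$|s|\,(M^2-\tfrac12|b|v^2-\bar\kappa L)\le\theta\,(\tfrac12av^2+F),$$

so $|s|\le\theta L$ by (C1). In $2V_t=\lambda t-as-\frac12bs^2-cT^2$, we substitute for the term $as$ by solving Eq. (B.1) for $M^2s$. For $T>0$, (C3) then yields

$$2V_t\le\theta\Big[\lambda_0v^2+\frac a{M^2}(R+\lambda_SL^3)+\tfrac12|b|L^2-cT_*^2\Big]<0 .$$

The minimiser therefore has either $\phi=0$, or $t>\theta v^2$ and $V_t=0$. In both cases it is an isolated local minimum of the full potential. It coincides with the vacuum at $T=0$, so it is the phase $B$. At $\theta=1$ it must have $\phi=0$, which proves $T_c<T_*$.

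Along $B$, for $T\le T_c$, we have $dV/dT\le cTv^2(1-\theta)+7\pi^2T^3/45$. Integration gives $V(B)\le\epsilon$.

**The barrier.** Suppose that

$$P(d)=c_0+c_1d+\tfrac12c_2d^2+c_3d^3+\tfrac12\ell^2d^4$$

is non-negative for $d\ge0$, with $c_1\ge0$ and $c_2\ge\nu^2$. For $0\le d\le d_0=\nu/\ell$, we can eliminate $c_3$ by writing

$$P(d)\ge P(d)-(d/d_0)^3P(d_0)\ge\tfrac12g(d)^2,\qquad g(d)\equiv d(\nu-\ell d).\tag{B.3}$$

Set $d=s-L$ for $s\ge L$, and $d=-s$ for $s\le0$. We claim that $V_{\rm tree}\ge g(d)^2/2$ for $0\le d\le d_0$ and every $t\le v^2$.

For $0\le t\le v^2$, apply Eq. (B.3) to $V_{\rm tree}$ at fixed $t$. On both sides $c_2\ge N$. On the positive side $c_1\ge0$ by (C1), and on the negative side $c_1=at/2\ge0$.

For $t<0$, use the rays $t=-k|s|$ with $k>0$. Along them $V_{\rm tree}$ is a non-negative quartic in $|s|$, with $c_1=0$ and $c_2=M^2+ak\,{\rm sgn}(s)+\lambda k^2/2$. If $s<0$, then $c_2\ge\mu^2$ and the claim follows. If $s>0$, Eq. (B.3) with $\nu$ replaced by $M$ gives $\sqrt{2V_{\rm tree}}\ge s(M-\ell s)$. This is at least $g(s-L)$, because $M-\ell L\ge\sqrt N$.

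Consequently, $V\ge V_{\rm tree}>\epsilon$ on two bands, one on each side of the vacuum, given by

$$d_-<d<d_+,\qquad d_\pm=\frac{\nu\pm\sqrt{\nu^2-4q}}{2\ell}.$$

By (C4), these bands exist and $d_-<2q/(\ell\nu)<N/\bar\kappa$. Since $V(B)\le\epsilon$, the phase $B$ stays between them.

**The symmetric phase.** Stability at $\phi=0$ requires $V_t\le0$. Along $A$, therefore,

$$\frac{dV}{dT}=-2\xi TV_t+c\,\xi T^3+\partial_TV_\psi\ge0 .$$

Degeneracy at $T_c$ then gives $V(A)\le\epsilon$ for $T\le T_c$, so $A$ is not inside a band. If it were between the bands, it would have $|s|<L+N/\bar\kappa$. Eq. (B.2) would place it in $Q$, and convexity would force $A=B$. Hence $A$ lies beyond one of the bands, and every bounce into $B$ crosses that band completely.

**The bounce.** Let $\varphi(\varrho)=(\phi,s)$ be a radial bounce in $D=3$ or $4$ dimensions. The quantity $\mathcal E=\frac12|\varphi'|^2-V+V(A)$ obeys $\mathcal E'=-(D-1)|\varphi'|^2/\varrho$ and vanishes at infinity. Thus $\mathcal E\ge0$. Since $V\ge0$, we also have $\mathcal E(0)\le\epsilon$. These facts give

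$$\int\frac{|\varphi'|^2}\varrho\,d\varrho\le\frac\epsilon{D-1},\qquad \int|\varphi'|^2d\varrho\ge\int_{d_-}^{d_+}\sqrt{g(y)^2-2\epsilon}\,dy .$$

As $g\le\nu^2/4\ell$, the last integral is at least

$$\sqrt{\frac{\nu^2+4q}{\nu^2-4q}}\int_{d_-}^{d_+}\big(g(y)-\sqrt{2\epsilon}\big)\,dy=\Sigma .$$

Hölder's inequality now gives

$$\Sigma^D\le\Big(\frac\epsilon{D-1}\Big)^{D-1}\int\varrho^{D-1}|\varphi'|^2d\varrho .$$

Stationarity of the action under rescalings of $\varrho$ implies $S_3=\frac{4\pi}3\int\varrho^2|\varphi'|^2d\varrho$ and $S_4=\frac{\pi^2}2\int\varrho^3|\varphi'|^2d\varrho$. Eq. (4.1) follows. ∎

## C Decoupled fermion

To prove Theorem 2, let $z=|b|v^2/2M^2$ and $w=v^2\sqrt{\lambda\lambda_S}/M^2$. A violation of Eq. (4.2) is equivalent to

$$1-r>3(z+w).$$

We show that this implies (C1)–(C4). Since $2\sqrt r\le1+r$ and $r+3z<1$,

$$\eta^2\equiv(1-z)^2-6w\sqrt r>r^2+z+3rz+z^2\ge(r+2z)^2 .$$

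Take $\eta>0$, $n=(1-z+\eta)/2$ and $L=av^2/(2M^2n)$. Then (C1) is an equality, $N=\eta M^2$, and $n>(1+r+z)/2\ge\sqrt r$.

Condition (C2) becomes $\eta>r(1+z/n)^2$. It holds because $n\ge r$ and $n-r\ge z/2$ give $2n(n-r)\ge rz$, which implies $r+2z\ge r(1+z/n)^2$.

The right side of (C3) equals

$$\lambda v^2\Big[1-r+\frac rn\Big(1-n+\frac{(1-z-\eta)^2}{18}\Big)+\frac{rz}{2n^2}\Big]<\frac{14}9\lambda_0v^2 .$$

We therefore choose $cT_*^2=14\lambda_0v^2/9$. The hypotheses give $M>1161$ GeV and $\lambda_0<0.138$. Hence $T_*<198$ GeV, $\epsilon=7\lambda_0v^4/18<2\times10^8\,{\rm GeV}^4$ and $q/M^2<0.034$.

For (C4), the inequality $1-r>3w$ gives $\mu^3>3v^2M\sqrt{\lambda_0\lambda_S}>4.8\,qM$. Maximising over $r$ also gives

$$6w\sqrt r\le2\sqrt r\,(1-3z-r)\le0.77\,(1-3z),$$

so $\eta^2\ge0.23$ and $N>0.47M^2$. Together these imply $\nu^3>4.8\,qM$. It follows that $4q/\nu^2<0.46$, $N\nu>6qM$ and $\Sigma>M\sqrt{\epsilon/\lambda_S}$. Eq. (4.1) then gives

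$$\frac{S_3}T>\frac{16\pi M^3}{3\lambda_S^{3/2}\sqrt\epsilon\,T_*}>290,\qquad S_4>\frac{27\pi^2M^4}{2\lambda_S^2\,\epsilon}>10^4,$$

and the transition is not viable. ∎

## D Dark matter annihilation

Here we prove Proposition 3.

**Relic density.** Drop $Y_{\rm eq}^2$ from Eq. (3.2) and integrate from any $x_1$, using $Y(x_1)\ge Y_{\rm eq}(x_1)$. This gives

$$\frac1{Y_\infty}\le\frac1{Y_{\rm eq}(x_1)}+10.4\sqrt{\frac\pi{45}}\,M_{\rm Pl}m_\psi J,\qquad J\equiv\int_{x_1}^\infty\frac{\langle\sigma v\rangle}{x^2}\,dx .$$

We choose $x_1=20$ for $m_\psi<200$ GeV and $x_1=23$ otherwise. Since $Y_{\rm eq}\ge0.0026\,x^{3/2}e^{-x}$, the first term contributes less than 0.04 to $1/f_{\rm rel}$. For $f_{\rm rel}\le1$, we obtain $f_{\rm rel}J\ge1.3\times10^{-10}\,{\rm GeV}^{-2}$. Eqs. (3.3) and (3.4) then give

$$\Theta^2\le\begin{cases}9.55\times10^4\,{\rm GeV}^2\;J/g_S^2,&m_\psi<200\ {\rm GeV},\\ 19.7\,{\rm GeV}\;x_1m_\psi J/g_S^2,&m_\psi\ge200\ {\rm GeV}.\end{cases}\tag{D.1}$$

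**Thermal average.** At squared collision energy $\hat s$, define

$$\gamma=\frac{\sqrt{\hat s}}{2m_\psi},\qquad \beta^2=1-\gamma^{-2},\qquad u=2x_1(\gamma-1),\qquad G(u)=u\,{\rm erfc}\sqrt u .$$

The thermal average is [11]

$$\langle\sigma v\rangle=\frac x{m_\psi^2}\int d\hat s\;\sigma\,\gamma^3\beta^2\,\frac{K_1(2x\gamma)}{K_2(x)^2}.$$

Because $K_1\le K_{3/2}\le K_2$, the Bessel ratio is at most $\sqrt{x/\pi\gamma}\,e^{-2x(\gamma-1)}$. Integrating over $x$ and using $\beta^2\le2(\gamma-1)/\gamma$, we find

$$J\le\frac1{x_1m_\psi^2}\int d\hat s\,\frac\sigma\beta\,\gamma\,G(u)=\frac4{x_1^2}\int du\,\frac\sigma\beta\,\gamma^2G(u).\tag{D.2}$$

The function $G$ peaks near $u=0.71$ at the value 0.166. Its moments are $\int u^{j-1}G\,du=\Gamma(j+\frac32)/[(j+1)\sqrt\pi]$. For $x_1\ge20$, one has $\gamma^3G\le0.176$ and $\int\gamma^4G\,du\le0.47$.

The amplitude is the sum of singlet exchange, into any final state, and fermion exchange, into $hh$, $hH$ or $HH$. We denote their separate contributions by $J_S$ and $J_{ij}$. Since $\sqrt J$ is a norm of the amplitude, interference is bounded by

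$$\sqrt J\le\sqrt{J_S}+\sqrt{J_{HH}}+\sqrt{J_{hH}+J_{hh}}.\tag{D.3}$$

**Singlet exchange.** The spin average of $|\bar vu|^2$ is $\hat s\beta^2/2$, and the flux factor is $2\hat s\beta$. The sum over all final states gives $2\pi\rho(\hat s)$, where $\rho\ge0$ is the spectral density of the singlet. Thus $\sigma_S\le\frac\pi2g_S^2\beta\rho$.

The Euclidean propagator has no resonances, so at leading order it takes its tree-level form,

$$\int\frac{\rho\,d\hat s}{\hat s+p^2}=\frac{s_\alpha^2}{m_h^2+p^2}+\frac{c_\alpha^2}{m_H^2+p^2}.$$

Taking $p\to\infty$, integrating over $p$, and setting $p=0$ give, in turn,

$$I_j\equiv\int\rho\,\hat s^{-j/2}d\hat s=\frac{s_\alpha^2}{m_h^j}+\frac{c_\alpha^2}{m_H^j},\qquad j=0,1,2 .$$

Inserting $1=(2m_\psi\gamma/\sqrt{\hat s})^j$ in Eq. (D.2), we obtain

$$J_S\le\frac{0.277\,g_S^2}{x_1m_\psi^2}\,(2m_\psi)^jI_j .\tag{D.4}$$

For $m_\psi\ge200$ GeV, the narrow Higgs pole is below threshold, so its term can be removed from $I_j$.

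**Fermion exchange.** Let $g_h=g_Ss_\alpha$ and $g_H=g_Sc_\alpha$. Denote the outgoing three-momentum by $p$ and the cosine of the scattering angle by $y$. Put $X=(\hat s-m_i^2-m_j^2)/2$, so that $X^2=p^2\hat s+m_i^2m_j^2$. With $\chi=\beta yp\sqrt{\hat s}/X$, the two diagrams sum, up to a sign, to

$$\mathcal M=\frac{2g_ig_j}{X(1-\chi^2)}\,\bar v\,(2m_\psi-\chi\,\gamma_\mu p_i^\mu)\,u .$$

With $\zeta=p^2/X\le1/2$, the spin average is

$$\overline{|\mathcal M|^2}=\frac{2g_i^2g_j^2\,\hat s\beta^2}{X^2(1-\chi^2)^2}\Big[4m_\psi^2(1-\zeta y^2)^2+\hat s\,\zeta^2y^2(1-y^2)\Big].$$

The bracket is at most $\hat s$. Also, $|\chi|\le\beta|y|$ and $(1-\chi^2)^{-2}\le\frac12[(1-\chi)^{-2}+(1+\chi)^{-2}]$, so the angular average of $(1-\chi^2)^{-2}$ is at most $\gamma^2$. Therefore

$$\frac{\sigma_{ij}}\beta\le\frac{g_i^2g_j^2\,\gamma^2}{4\pi(1+\delta_{ij})}\,\frac{p\sqrt{\hat s}}{X^2}.$$

For $i=j$, we have $X=\hat s/4+p^2$, and the last factor is at most $3\sqrt3/(2\hat s)$. For $hH$, it is at most $\min[1/X,\,1/(2m_hm_H)]$, which is below $0.66/(m_h\sqrt{\hat s})$ when $m_H\ge0.8$ TeV. Eq. (D.2) now gives

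$$J_{ii}\le\frac{0.05\,g_i^4}{x_1^2\max(m_\psi,m_i)^2},\qquad J_{hH}\le\frac{0.05\,g_h^2g_H^2}{x_1^2\,m_hm_\psi}.\tag{D.5}$$

Below we use $g_S^2\le4\pi$ and $\Theta^2\ge0.95\,s_\alpha^2c_\alpha^2\ge0.89\,s_\alpha^2$.

**Case $m_\psi<200$ GeV.** Final states containing $H$ require $u>52$, which suppresses their contributions in Eq. (D.5) by more than $10^{-18}$. Eqs. (D.3)–(D.5) with $j=2$ give $J\le0.061\,g_S^2/\mu^2$. By Eqs. (2.3) and (D.1),

$$\Theta^2\le0.42\,\Theta^2+5830\,{\rm GeV}^2\,\frac{c_\alpha^2}{m_H^2}.$$

This implies Eq. (4.3) for $m_H\ge0.8$ TeV.

**Case $m_\psi\ge200$ GeV.** Write $\hat J=x_1m_\psi J/g_S^2$. If $m_\psi\ge0.85\,m_H$, we take $j=0$ and find

$$\hat J_S\le0.277\,c_\alpha^2/m_\psi,\qquad \hat J_{HH}\le0.028\,c_\alpha^2/m_\psi .$$

Otherwise we take $j=1$. The $HH$ channel then requires $u>8$ and $1/m_\psi\le\gamma/m_H$. As $\int_8^\infty\gamma^3G\,du<1.5\times10^{-3}$, we find

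$$\hat J_S\le0.554\,c_\alpha^2/m_H,\qquad \hat J_{HH}\le10^{-4}\,c_\alpha^2/m_H .$$

In both subcases, $(\hat J_S^{1/2}+\hat J_{HH}^{1/2})^2\le0.57\,c_\alpha^2/m_H$. Moreover, $\hat J_{hH}+\hat J_{hh}\le2.4\times10^{-4}\,\Theta^2\,{\rm GeV}^{-1}$. Eqs. (D.1) and (D.3) give

$$\Theta\le\Big(11.23\,{\rm GeV}\,\frac{c_\alpha^2}{m_H}\Big)^{1/2}+0.07\,\Theta,$$

which again implies Eq. (4.3). ∎
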